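# Self-extensions and prime factors of simple modules over quantum loop algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari, Moura and Young conjectured that a nontrivial simple finite-dimensional $U_q(L\mathfrak g)$-module $V$ is prime if and only if $\dim\operatorname{Ext}^1(V,V)=1$. We settle this for every simple Lie algebra $\mathfrak g$. The dimension is always at least the number of prime factors of $V$, with equality when $V$ is real. However, for every $\mathfrak g\ne\mathfrak{sl}_2$ it is unbounded on prime modules.

## 1. Results

Let $\mathfrak g$ be a complex simple Lie algebra and let $q\in\mathbb C^\times$ not be a root of unity. Let $\mathcal F$ be the category of finite-dimensional type 1 modules over $U=U_q(L\mathfrak g)$. A nontrivial simple module $V$ is *prime* if it is not a tensor product of two nontrivial modules. A simple module $V$ is *real* if $V\otimes V$ is simple. Put
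$$e(V)=\dim\operatorname{Ext}^1_{\mathcal F}(V,V).$$

**Previous results.** Chari, Moura and Young [CMY, Theorem 1] proved the following for nontrivial simple $V$.

1. $e(V)\ge1$.
2. If $e(V)=1$, the Drinfeld polynomial of $V$ is a power of that of a prime module.
3. If $V\otimes W$ is simple, then $e(V\otimes W)\ge e(V)$.
4. For $\mathfrak g=\mathfrak{sl}_2$, $V$ is prime if and only if $e(V)=1$.

They conjectured that (4) holds for all $\mathfrak g$, and verified $e(V)=1$ for a class of prime modules that includes minimal affinizations. Lunde [L] showed that for $\mathfrak{sl}_2$, $e(V)$ is the number of prime factors of $V$. To my knowledge, neither direction of the conjecture was known for any other $\mathfrak g$.

**New results.**

**Theorem A.** *If $V\otimes W$ is simple, then $e(V\otimes W)\ge e(V)+e(W)$. Hence a simple tensor product of $p$ nontrivial modules has $e\ge p$. In particular, $e(V)=1$ implies that $V$ is prime.*

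**Theorem B.** *If $V$ is real and is a tensor product of $p$ prime modules, then $e(V)=p$.*

**Theorem C.** *If $\mathfrak g\neq\mathfrak{sl}_2$, then for every $n$ there is a prime simple module $V$ with $e(V)\ge n$.*

Thus one direction of the conjecture always holds, both directions hold for real modules, and the full conjecture holds exactly when $\mathfrak g=\mathfrak{sl}_2$. For $\mathfrak{sl}_2$ every simple module is real [CP1], so Theorem B contains (4) and Lunde's formula.

## 2. Background

### 2.1. Highest weights and $q$-characters

We use the conventions of [CMY]. The Cartan matrix is $(a_{ij})_{i,j\in I}$, its coprime symmetrizers are $d_i$, and $q_i=q^{d_i}$. For $r\ge1$ we rescale the Drinfeld generators to $H_{i,r}=r\,h_{i,r}/[r]_{q_i}$.

Let $\mathcal P$ be the free abelian group on the symbols $Y_{i,a}$, for $i\in I$ and $a\in\mathbb C^\times$. For $\mu=\prod Y_{i,a}^{\mu_{i,a}}$ put
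$$H_{i,r}(\mu)=\sum_a\mu_{i,a}a^r.$$
The simple modules $L(m)$ are indexed by the monomials $m$ with nonnegative exponents. On the top weight space of $L(m)$, the element $H_{i,r}$ acts by $H_{i,r}(m)$. We call a tensor product of simple modules *cyclic* if it is generated by its top weight space.

The $q$-character of $M$ is $\chi(M)=\sum_\mu(\dim M_\mu)\mu$. Here $M_\mu$ is the joint generalized eigenspace of the $H_{i,r}$ with eigenvalues $H_{i,r}(\mu)$. Let $K$ be the Grothendieck ring of $\mathcal F$. We use the following standard facts.

**(Q1)** [FR] The map $\chi$ is an injective ring homomorphism on $K$. The ring $K$ is the polynomial ring over $\mathbb Z$ in the classes $F_{i,a}=[L(Y_{i,a})]$.

**(Q2)** [FM, §6] The Laurent polynomial $\chi(F_{i,a})-Y_{i,a}$ involves only variables $Y_{j,aq^r}$ with $r>0$.

**(Q3)** A *window* is a finite set $\Omega=\{c_kq^r:0\le r\le\ell\}$, with the $c_k$ in distinct cosets of $q^{\mathbb Z}$. Let $\mathcal P_\Omega$ be the group generated by the $Y_{i,a}$ with $a\in\Omega$. Then the classes $[L(m)]$ with $m\in\mathcal P_\Omega$ form a basis of $K_\Omega=\mathbb Z[F_{i,a}:a\in\Omega]$.

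Indeed, a dominant monomial in a product of these $\chi(F_{i,a})$ cannot involve an exponent $r<0$ by (Q2). It cannot involve an exponent $r>\ell$ by right-negativity [FM, Theorem 4.1 and §6].

**(Q4)** [D] On a tensor product, $H_{i,r}$ acts as $H_{i,r}\otimes1+1\otimes H_{i,r}$, plus terms that strictly lower the weight in the first factor and raise it in the second.

**(Q5)** [C] Let $W_k=L(Y_{i_k,a_k}Y_{i_k,a_kq_{i_k}^2}\cdots)$, for $1\le k\le p$, be Kirillov–Reshetikhin modules of any lengths. If $a_lq_{i_l}^{-2}\notin a_kq^{\mathbb Z_{\ge0}}$ for all $k<l$, then $W_1\otimes\cdots\otimes W_p$ is cyclic.

### 2.2. R-matrices and real modules

The algebra $U$ is $\mathbb Z$-graded. Let $N_z$ denote the module $N$ with the action of degree $r$ elements multiplied by $z^r$.

For simple $M,N$, the normalized R-matrix $R(z):M\otimes N_z\to N_z\otimes M$ is the isomorphism over $\mathbb C(z)$ that matches the products of highest weight vectors. Let $\mathfrak d(M,N)$ be the sum of the pole orders of $R(z)$ and $R(z)^{-1}$ at $z=1$. We say that $M$ and $N$ *commute* if $M\otimes N$ is simple.

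The following facts are from [KKKO, §3] and [KKOP1, §§3–4]. In them, $M,N,N'$ are simple.

**(R1)** If $M$ is real, then $M$ and $N$ commute if and only if $\mathfrak d(M,N)=0$.

**(R2)** The function $\mathfrak d$ is symmetric. Each composition factor $S$ of $N\otimes N'$ satisfies $\mathfrak d(M,S)\le\mathfrak d(M,N)+\mathfrak d(M,N')$. Equality holds if $N\otimes N'$ is simple.

**(R3)** If $M$ is real and $k\ge\mathfrak d(M,N)$, every composition factor of $M^{\otimes k}\otimes N$ commutes with $M$.

**(R4)** $M$ is real if and only if $\operatorname{End}(M\otimes M)=\mathbb C$. In that case $M\otimes N$ and $N\otimes M$ have simple heads $M\nabla N$ and $N\nabla M$, and the socle of $M\otimes N$ is $N\nabla M$. The maps $N\mapsto M\nabla N$ and $N\mapsto N\nabla M$ are injective on isomorphism classes.

**(R5)** There are integers $\Lambda(M,N)$ with $\Lambda(M,N)+\Lambda(N,M)=2\mathfrak d(M,N)$ and the following property for real $M$. We have $\Lambda(M,M\nabla N)=\Lambda(M,N)$, while $\Lambda(M,S)<\Lambda(M,N)$ for each composition factor $S$ of the radical of $M\otimes N$. The same holds for $N\otimes M$, $N\nabla M$ and $\Lambda(\,\cdot\,,M)$.

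### 2.3. Reduction to transcendental $q$

Several results we cite are stated over $\overline{\mathbb C(q)}$ with $q$ an indeterminate. This field is abstractly isomorphic to $\mathbb C$, so they hold for transcendental $q\in\mathbb C$. That case suffices, for the following reason.

Write $q=e^{\pi i\hbar}$. Let $\Pi$ be a finite union of cosets of $\frac\hbar2\mathbb Z$ with $(\Pi-\Pi)\cap\mathbb Z=\{0\}$. Gautam and Toledano Laredo [GTL] construct an equivalence, compatible with $q$-characters, between two Serre subcategories. One consists of the finite-dimensional modules over the Yangian $Y_\hbar(\mathfrak g)$ with Drinfeld roots in $\Pi$. The other consists of the objects of $\mathcal F$ with Drinfeld roots in $e^{2\pi i\Pi}$.

The isomorphism $Y_\hbar(\mathfrak g)\cong Y_{\lambda\hbar}(\mathfrak g)$ rescales roots by $\lambda$. For all but countably many $\lambda$, the set $\lambda\Pi$ satisfies the same condition and $e^{\pi i\lambda\hbar}$ is transcendental. The composite equivalence preserves $\operatorname{Ext}^1$. It also preserves products in $K$, because it matches $q$-characters, and hence it preserves primality and reality.

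Every module lies in such a subcategory. We therefore assume from now on that $q$ is transcendental.

## 3. Deformations and the proof of Theorem A

Let $A$ be a finite-dimensional commutative local $\mathbb C$-algebra. A *deformation* of $V=L(m)$ over $A$ is a $U\otimes A$-module $\tilde V$ that is free over $A$ and reduces to $V$ modulo the maximal ideal.

The top weight space of $\tilde V$ is free of rank one, so $H_{i,r}$ acts on it by a scalar $H_{i,r}(\tilde V)\in A$. By the theory of Weyl modules ([CP2], [CMY, §4.2]), the series
$$P_i(u)=\exp\Big(-\sum_{r\ge1}H_{i,r}(\tilde V)u^r/r\Big)$$
is a polynomial of degree $\sum_am_{i,a}$. Moreover, it determines the action of the $h_{i,r}$ with $r<0$ on the top weight space.

**Lemma 1.** *The scalars $H_{i,r}(\tilde V)$ determine $\tilde V$ up to isomorphism.*

*Proof.* By Nakayama's lemma, the top weight space generates $\tilde V$. Every nonzero submodule meets this space, since all composition factors are $V$. Hence $\tilde V$ is the quotient of the Verma module over $A$, with the given highest weight, by its largest submodule having zero top weight space. ∎

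Self-extensions of $V$ are the same as deformations over $D=\mathbb C[\varepsilon]/(\varepsilon^2)$. For these, write
$$H_{i,r}(\tilde V)=H_{i,r}(m)+\varepsilon\xi_{i,r}.$$
The sequence $\xi=(\xi_{i,r})$ depends linearly on the extension class. By Lemma 1 it vanishes only for the split extension. So the space $T(V)$ of all such sequences has dimension $e(V)$.

For $f\in s\mathbb C[s]$ and $\mu\in\mathcal P$, define the sequence
$$\langle f,\mu\rangle=\big(f(r)H_{i,r}(\mu)\big)_{i\in I,\ r\ge1}.$$
It is linear in $f$, and $\langle f,\mu\mu'\rangle=\langle f,\mu\rangle+\langle f,\mu'\rangle$. The sequences $\langle s^k,Y_{i,a}\rangle$ are linearly independent. We claim that
$$\langle s,m\rangle\in T(V)\subseteq\operatorname{span}\{\langle s^k,Y_{i,a}\rangle:1\le k\le m_{i,a}\}.\tag{1}$$

The first assertion comes from the deformation $V_{1+\varepsilon}$. For the second, write $P_i=\pi_i+\varepsilon\pi_i'$, where $\pi_i=\prod_a(1-au)^{m_{i,a}}$ and $\deg\pi_i'\le\deg\pi_i$. Then $\sum_r\xi_{i,r}u^r/r=-\pi_i'/\pi_i$, and expanding in partial fractions gives the inclusion.

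**Proof of Theorem A.** Put $M(z)=V\otimes W_z$ for $z\in\mathbb C^\times$. Simplicity is an open condition, so $M(z)$ is simple for all but finitely many $z$. For these $z$,
$$e(M(z))=\dim\operatorname{Der}(U,\operatorname{End}_{\mathbb C}M(z))-(\dim M(z))^2+1.$$
(Extensions of objects of $\mathcal F$ are automatically of type 1.)

The algebra $U$ is finitely generated. So the derivations are the solutions of a linear system in finitely many unknowns, with coefficients in $\mathbb C[z^{\pm1}]$. By semicontinuity, $e(M(1))\ge e(M(z))$ for generic $z$.

Tensoring deformations and using (Q4) gives $T(V)+T(W_z)\subseteq T(M(z))$. For generic $z$, the highest monomials of $V$ and $W_z$ have no common variable, so this sum is direct by (1). Since $e(W_z)=e(W)$, we obtain $e(V\otimes W)\ge e(V)+e(W)$. The other assertions follow because (1) gives $e\ge1$ for nontrivial simple modules. ∎

## 4. Real modules: proof of Theorem B

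### 4.1. Completing a real module to a commuting family

This step is modelled on Bongartz completion and on the Laurent families of [KKOP3]. Closely related results on maximal commuting families are due to Sakamoto [S]. We prove the version we need.

**Lemma 2.** *Let $M$ be real and let $L$ be a simple module commuting with $M$. If $[M]f=[L]$ with $f\in K$, then $f$ is the class of a simple module.*

*Proof.* Write $f=\sum a_S[S]$ with all $a_S\neq0$, and let $\lambda=\max_S\Lambda(M,S)$. By (R5), the part of $[M]f$ on which $\Lambda(M,\cdot)\ge\lambda$ is
$$\sum_{\Lambda(M,S)=\lambda}a_S[M\nabla S].$$
This is nonzero by (R4), so $\lambda=\Lambda(M,L)$. In the same way, $\max_S\Lambda(S,M)=\Lambda(L,M)$.

Thus $\mathfrak d(M,S)\le\mathfrak d(M,L)=0$ for every $S$. The modules $M\otimes S$ are therefore simple and pairwise non-isomorphic. So only one $S$ occurs, and $a_S=1$. ∎

**Proposition 3.** *Let $V=L(m)$ be real. There are finitely many pairwise non-isomorphic simple modules $X_j=L(m_j)$ such that:*

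*(a) each $[X_j]$ is an irreducible element of $K$;*

*(b) every tensor product of the $X_j$, with repetitions allowed, is simple;*

*(c) $V\cong\bigotimes_jX_j^{\otimes n_j}$ for some $n_j\ge0$;*

*(d) each $Y_{i,a}$ occurring in $m$ lies in the group generated by the $m_j$.*

*Proof.* Choose a window $\Omega$ with $m\in\mathcal P_\Omega$. For $i\in I$ and $c_kq^r\in\Omega$, form the monomial
$$w=\prod_{l\ge0,\ r-2d_il\ge0}Y_{i,c_kq^{r-2d_il}}.$$
These monomials form a basis $\mathcal W$ of $\mathcal P_\Omega$. Fix $N\ge\max_{w\in\mathcal W}\mathfrak d(V,L(w))$ and put $M_w=L(m^Nw)$. By (R3), each $M_w$ commutes with $V$.

*Step 1: the $M_w$ are real and commute pairwise.* Each tensor power of $V$ is simple. By (Q5), it is a quotient of a product of fundamental modules ordered by decreasing exponent $r$. Appending factors $L(w)$ with $w\in\mathcal W$ on the right preserves the hypothesis of (Q5). Hence $V^{\otimes N}\otimes L(w)$ and $V^{\otimes2N}\otimes L(w)\otimes L(w')$ are cyclic.

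The surjections
$$V^{\otimes2N}\otimes L(w)\otimes L(w')\twoheadrightarrow V^{\otimes N}\otimes M_w\otimes L(w')\cong M_w\otimes V^{\otimes N}\otimes L(w')\twoheadrightarrow M_w\otimes M_{w'}$$
show that $M_w\otimes M_{w'}$ is cyclic for all $w,w'$.

For $w=w'$ this gives $\operatorname{End}(M_w\otimes M_w)=\mathbb C$, so $M_w$ is real. By (R4), the head and the socle of $M_w\otimes M_{w'}$ are then both $L(m^{2N}ww')$. This composition factor has multiplicity one, so the product is simple.

*Step 2: a Laurent property.* Let $\mathcal M$ be the monoid generated by $m$ and the $m^Nw$. It generates $\mathcal P_\Omega$ as a group. By Step 1, (R1) and (R2),
$$[L(\mu)][L(\mu')]=[L(\mu\mu')]\qquad(\mu,\mu'\in\mathcal M).$$
Simple classes are linearly independent, so $\mu\mapsto[L(\mu)]$ extends to an embedding of the group ring $\mathbb Z[\mathcal P_\Omega]$ in $\operatorname{Frac}K$. Call its image $\mathcal R$.

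We claim that $K_\Omega\subseteq\mathcal R$. Let $\mu_0$ be the product of the generators of $\mathcal M$, and let $[S]\in K_\Omega$ be a simple class. By (R3) and (Q3), for large $k$ the element $[L(\mu_0)]^k[S]$ is a sum of classes $[L(\nu)]$, where $\nu\in\mathcal P_\Omega$ and $L(\nu)$ commutes with $L(\mu_0)$.

By (R1) and (R2), such an $L(\nu)$ commutes with $L(\mu)$ for every $\mu\in\mathcal M$. Choose $\mu\in\mathcal M$ with $\nu\mu\in\mathcal M$. Then $[L(\nu)]=[L(\nu\mu)]/[L(\mu)]\in\mathcal R$. This proves the claim.

*Step 3: factorization.* Let $f$ be an irreducible factor in $K$ of $[L(\mu)]$, where $\mu$ is one of the generators of $\mathcal M$. Both $f$ and its cofactor lie in $K_\Omega\subseteq\mathcal R$. So $f$ is a unit of the Laurent polynomial ring $\mathcal R$. That is,
$$\pm f=[L(\mu')]/[L(\mu'')]\quad\text{for some }\mu',\mu''\in\mathcal M.$$
By Lemma 2, $\pm f$ is the class of a simple module.

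Let the $X_j$ be the simple modules obtained in this way. Then (a) and (c) hold. Each generator of $\mathcal M$ is a product of the $m_j$, which gives (d). Every tensor product of the $X_j$ is a tensor factor of some $L(\mu)$ with $\mu\in\mathcal M$, which gives (b). ∎

### 4.2. Trace functions

Fix polynomials $\varphi_i(u)=\sum_{r\ge1}c_{i,r}u^r$ for $i\in I$. For a $U\otimes A$-module $M$ that is free of finite rank over $A$, define the entire $A$-valued function
$$\tau_M(t)=\operatorname{Tr}_A\Big(\exp\sum_{i,r}c_{i,r}e^{rt}H_{i,r}\ \Big|\ M\Big).$$
It has three properties.

- By the triangularity in (Q4), $\tau_{M\otimes_AM'}=\tau_M\tau_{M'}$.
- For nilpotent $\eta\in A$, we have $\tau_{M_{\exp\eta}}(t)=\tau_M(t+\eta)$.
- If $A=\mathbb C$, then $\tau_M(t)$ is the value of $\chi(M)$ at $Y_{i,a}=\exp\varphi_i(ae^t)$.

**Lemma 4.** *Let the $X_j$ be as in Proposition 3, and fix $j$. The $\varphi_i$ can be chosen so that $\tau_{X_j}$ has a simple zero at $0$ and $\tau_{X_l}(0)\ne0$ for all $l\ne j$.*

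*Proof.* Let $\mathbb T$ be the torus whose coordinates are the variables occurring in the $\chi(F_{i,a})$ with $a\in\Omega$. Consider the map
$$\Phi=(\chi(F_{i,a})):\mathbb T\to\mathbb C^{I\times\Omega}.$$
By (Q2), its Jacobian matrix with respect to the $Y_{i,a}$ with $a\in\Omega$ is unitriangular. So $\Phi$ is a submersion and has open image. Viewing $[X_l]$ as a polynomial in the $F_{i,a}$, we have $\chi(X_l)=[X_l]\circ\Phi$.

Since $X_j$ is nontrivial, $\chi(X_j)$ has at least two terms, and so it vanishes somewhere on $\mathbb T$. Thus $\Phi(\mathbb T)$ meets the hypersurface $[X_j]=0$.

The $[X_l]$ are non-proportional irreducible polynomials over $\mathbb Q$. Hence over $\mathbb C$ they are squarefree and pairwise coprime. So on a dense subset of the hypersurface, $d[X_j]\ne0$ and $[X_l]\ne0$ for all $l\ne j$. Pulling back by $\Phi$, we find a point of $\mathbb T$ at which
$$\chi(X_j)=0,\qquad d\chi(X_j)\neq0,\qquad\chi(X_l)\ne0\quad(l\ne j).$$

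By Hermite interpolation, we can choose the $\varphi_i$ so that the curve $Y_{i,a}=\exp\varphi_i(ae^t)$ passes through this point at $t=0$ with any prescribed tangent vector. Choose one outside the kernel of $d\chi(X_j)$. ∎

### 4.3. Proof of Theorem B

Take $X_j$ and $n_j$ from Proposition 3. By unique factorization in $K$ and property (b), every tensor factor of $V$ is a tensor product of the $X_j$. So each prime factor of $V$ is one of the $X_j$, and $p=\sum n_j$. By Theorem A, it remains to prove that $e(V)\le\sum n_j$.

Let $\xi\in T(V)$, and let $\tilde V$ be the corresponding deformation over $D$. By (1) and property (d), we can write
$$\xi=\sum_j\langle f_j,m_j\rangle,\qquad f_j=\sum_{k=1}^Nf_{jk}s^k,$$
for some $N\geq1$. It suffices to show that $\deg f_j\le n_j$ whenever $f_j\ne0$. Then $T(V)$ lies in the span of the $\sum n_j$ sequences $\langle s^k,m_j\rangle$ with $1\le k\le n_j$.

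Let $A$ be the universal $D$-algebra over which there are factorizations
$$u^N-\varepsilon\sum_{k=1}^N(k-1)!\,f_{jk}u^{N-k}=\prod_{l=1}^N(u-\eta_{jl})\qquad\text{for all }j.$$
It is obtained by successively adjoining roots of monic polynomials, so it is finite and free over $D$. The $\eta_{jl}$ are nilpotent, so $A$ is local.

Newton's identities give $\sum_l\eta_{jl}^k=\varepsilon\,k!f_{jk}$ for $1\le k\le N$, and $\sum_l\eta_{jl}^k=0$ for $k>N$. By Taylor's formula, every holomorphic function $g$ therefore satisfies
$$\sum_lg(t+\eta_{jl})=Ng(t)+\varepsilon f_j(\partial_t)g(t).\tag{2}$$

Consider the two modules
$$(\tilde V\otimes_DA)\otimes\bigotimes_jX_j^{\otimes N}\qquad\text{and}\qquad V\otimes\bigotimes_{j,l}(X_j)_{\exp\eta_{jl}},$$
where the last product is taken over $A$. Both are deformations of the simple module $V\otimes\bigotimes_jX_j^{\otimes N}$. By (2) with $g(t)=e^{rt}$, they have the same scalars $H_{i,r}$. By Lemma 1 they are isomorphic, so their trace functions agree.

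Fix $j$ and choose the $\varphi_i$ as in Lemma 4. For small $t\neq0$, apply (2) to local logarithms of the $\tau_{X_l}$. The equality of trace functions becomes
$$\tau_{\tilde V}(t)=\tau_V(t)\Big(1+\varepsilon\sum_lf_l(\partial_t)\log\tau_{X_l}(t)\Big).$$

The left side is holomorphic at $t=0$. The function $\tau_V=\prod_l\tau_{X_l}^{n_l}$ vanishes there to order exactly $n_j$. If $f_j\ne0$, the sum on the right has a pole of order exactly $\deg f_j$. Hence $\deg f_j\le n_j$. ∎

## 5. Prime modules with many self-extensions: proof of Theorem C

### 5.1. A source of self-extensions

**Lemma 5.** *Let $M=L(m)$ and $N=L(m')$. If $M\otimes N$ has length two and $\mathfrak d(M,N)\ge2$, then $\langle s,m'\rangle\in T(L(mm'))$.*

*Proof.* Put $z=1+t$ and $d=\mathfrak d(M,N)$. Clearing the poles of $R(z)$ and $R(z)^{-1}$ gives homomorphisms over $\mathbb C[[t]]$,
$$\rho:M\otimes N_z\to N_z\otimes M,\qquad\rho':N_z\otimes M\to M\otimes N_z.$$
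Both are nonzero at $t=0$, and both composites equal $t^d$. Thus
$$0\ne\operatorname{im}\rho'(0)\subseteq\ker\rho(0)\ne M\otimes N.$$
Since the length is two, the inclusion is an equality. So $\operatorname{rank}\rho(0)+\operatorname{rank}\rho'(0)=\dim(M\otimes N)$.

In Smith normal form, $\rho=\operatorname{diag}(t^{e_j})$ and $\rho'=\operatorname{diag}(t^{d-e_j})$. The rank identity forces every $e_j$ to be $0$ or $d$.

Since $d\ge2$, the reduction of $\rho$ modulo $t^2$ has kernel and image that are free over $D$. These are deformations of $\ker\rho(0)$ and $\operatorname{im}\rho(0)$, the two composition factors of $M\otimes N$. The one that deforms $L(mm')$ carries the top weight space of $M\otimes N_{1+\varepsilon}$. On that space $\xi=\langle s,m'\rangle$. ∎

We will construct one prime module to which this lemma applies in $n$ independent ways.

### 5.2. The cluster structure

Consider the quiver on $I\times\mathbb Z$ with an arrow $(i,r)\to(j,r+d_ia_{ij})$ whenever $a_{ij}\ne0$. Let $\Gamma$ be the full subquiver on the vertices with $r+d_i\le0$ in one connected component. We use two theorems.

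- The cluster algebra of $\Gamma$, with no frozen vertices, is isomorphic to a subring $K^-\subset K$ generated by a subset of the $F_{i,a}$ [HL, Theorem 5.1].
- Under this isomorphism, every cluster monomial is the class of a real simple module [KKOP2].

Cluster variables are irreducible in $K$, by the following argument from [GLS]. A factor of a cluster variable $x$ lies in $K^-$. By the Laurent phenomenon, it is $\pm$ a Laurent monomial in any cluster containing $x$. Its exponents are nonnegative, because it is also a Laurent polynomial in each adjacent cluster. The same holds for the cofactor, so the factor is $\pm1$ or $\pm x$.

We write the exchange relation at a vertex $k$ as
$$x_kx_k'=\mathrm{In}_k+\mathrm{Out}_k,$$
where the two monomials are the products over the arrows into and out of $k$.

For a nonzero module $M$, let $\deg[M]$ be the maximum of $\lambda(2\rho^\vee)$ over the weights $\lambda$ of $M$, where $2\rho^\vee$ is the sum of the positive coroots. This integer extends to ratios of such classes. It satisfies $\deg(ab)=\deg a+\deg b$ and $\deg(a+b)=\max(\deg a,\deg b)$.

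From now on $\mathfrak g\ne\mathfrak{sl}_2$, and $n\ge1$ is fixed.

**Lemma 6.** *The quiver of some seed contains a full subquiver $Q$ on vertices $0,1,\dots,n,\infty$ with the following arrows and no others: two arrows $0\to i$ and three arrows $i\to\infty$ for each $1\le i\le n$, and seven arrows $0\to\infty$.*

*Proof.* Mutation commutes with passing to a full subquiver containing the mutated vertex. So we may freely mutate and delete vertices. To *eliminate* a vertex means to mutate at it and then delete it.

*A strip.* Choose adjacent $i,j\in I$ with $d_i\le d_j=d$, so that $d_ia_{ij}=d_ja_{ji}=-d$. Take a vertex $(j,r_0)$ of $\Gamma$ with $r_0\ll0$. For $k$ in a long interval of integers, give the label $k$ to $(j,r_0+kd)$ if $k$ is even, and to $(i,r_0+kd)$ if $k$ is odd.

Keep these vertices and the vertices $(i,r)$ on the directed paths in row $i$ between consecutive odd labels. Then eliminate those intermediate vertices. The arrows of the resulting quiver are exactly $k\to k+2$ and $k+1\to k$.

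*A tree.* Mutation at $0$ cancels the arrows $-1\to-2$, $2\to1$ and $-1\to1$, and it creates an arrow $-2\to2$. Mutate in this way at the multiples of $7$, and delete the vertices congruent to $3$ or $5$ modulo $7$.

After trimming the ends, we get the path $\dots,-1,0,2,4,6,7,9,\dots$ with a leaf $7k+1$ attached at each vertex $7k$. This is a tree with as many leaves as we wish.

*A star.* All orientations of a tree are related by mutations at sources and sinks. Given an edge between non-leaves $u$ and $v$, orient it as $u\to v$ and orient the other edges at $u$ towards $u$. Eliminating $u$ then contracts this edge. Repeating this, we obtain a star with $3(n+2)$ leaves.

*Three layers.* Split the leaves into three sets $\mathsf X,\mathsf Y,\mathsf Z$ of size $n+2$. Orient the edges from $\mathsf X\cup\mathsf Z$ to the centre and from the centre to $\mathsf Y$. Eliminate the centre, and then mutate at every vertex of $\mathsf Z$.

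Say that a quiver with three ordered layers, and no arrows within a layer, has type $(a,b,c)$ if the number of arrows between two vertices is $a$ from layer 1 to layer 2, $b$ from layer 2 to layer 3, and $c$ from layer 1 to layer 3. Our quiver has type $(1,1,0)$.

Eliminating a middle vertex changes $(a,b,c)$ to $(a,b,c+ab)$. Mutating at the whole first layer rotates the layers and changes $(a,b,c)$ to $(b,c,a)$. These moves give
$$(1,1,0)\to(1,1,1)\to(1,1,2)\to(1,2,1)\to(1,2,3)\to(2,3,1)\to(2,3,7).$$
Each layer has lost at most two vertices. Keep $1$, $n$ and $1$ vertices in the three layers. ∎

The next lemma controls the arrows between $Q$ and the rest of the quiver. This control is what will make our modules prime.

**Lemma 7.** *The seed can be chosen so that, in addition, for $1\le i\le n$ every arrow starting at $i$ ends at $\infty$, and $\deg\mathrm{Out}_i\ge\deg\mathrm{In}_i$.*

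*Proof.* Mutate repeatedly at the layers $\{0\}$, $\{1,\dots,n\}$, $\{\infty\}$, in this cyclic order. Each mutation is at a source of the subquiver, and each full round restores $Q$.

We follow two kinds of integer vectors $v=(v_l)_{l\in Q}$:

- for each vertex $j\notin Q$, the vector $v_l=\#\{j\to l\}-\#\{l\to j\}$;
- the vector $v_l=\deg u_l$, where $u_l=\mathrm{Out}_l/\mathrm{In}_l$.

Consider mutation at a source $k$ of the subquiver, and suppose there are $a\ge0$ arrows $k\to l$. Both kinds of vector change by
$$v_k\mapsto-v_k,\qquad v_l\mapsto v_l+a\max(v_k,0).\tag{3}$$
For the first kind, this is the rule of quiver mutation. For the second, it follows from $u_k\mapsto u_k^{-1}$ and $u_l\mapsto u_l(x_kx_k'/\mathrm{In}_k)^a=u_l(1+u_k)^a$.

Only finitely many of these vectors are nonzero, and a zero vector stays zero. So it suffices to show, for any one vector obeying (3), that $v_1,\dots,v_n\ge0$ after every sufficiently late round.

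Let $\sigma_h\ge0$ be the sum of $\max(v_k,0)$ over the layer mutated at step $h$, computed just before that step. Vertices in different layers are joined by at least two arrows. So a vertex $k$ in this layer satisfies
$$v_k\ge-\sigma_h+2\sigma_{h+1}\quad\text{after step }h+1.\tag{4}$$
One step later we obtain
$$\sigma_{h+3}\ge-\sigma_h+2\sigma_{h+1}+2\sigma_{h+2}.$$

Call $h$ *good* if $\sigma_{h+1}\ge\sigma_h$. Some $h$ is good, because the $\sigma_h$ are nonnegative integers. If $h$ is good, then $\sigma_{h+3}\ge\sigma_{h+1}+2\sigma_{h+2}$, and hence $\sigma_{h+4}\ge-\sigma_{h+1}+2\sigma_{h+3}\ge\sigma_{h+3}$. So $h+2$ and $h+3$ are good.

Therefore all large $h$ are good. Applying (4) to the layer $\{1,\dots,n\}$ finishes the proof. ∎

### 5.3. The prime modules

Fix a seed as in Lemma 7 and put $y=x_\infty^3$. Its exchange relations have the form
$$x_0x_0'=\alpha+\beta\prod_{i=1}^nx_i^2,\qquad x_ix_i'=y+\delta_ix_0^2\quad(1\le i\le n).$$
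Here $\alpha$ and the $\delta_i$ are monomials in the variables outside $Q$. The monomial $\beta$ involves only these variables and $x_\infty$, and it is coprime to $\alpha$. Lemma 7 also gives
$$\deg y\ge\deg(\delta_ix_0^2).\tag{5}$$

Let $X_k$ and $X_k'=L(m_k)$ be the real simple modules with classes $x_k$ and $x_k'$. The vertices $1,\dots,n$ are pairwise non-adjacent, so mutation at any set of them replaces each corresponding $x_i$ by $x_i'$. In particular, $X_i'$ commutes with $X_0$ for $1\le i\le n$.

For $S\subseteq\{1,\dots,n\}$ define
$$E_S=\alpha\prod_{i\in S}x_i',\qquad G_S=\beta y^{|S|}\prod_{i\in S}x_i\prod_{i\notin S}x_i^2,\qquad z_S=\frac{E_S+G_S}{x_0}.$$
The elements $E_S$ and $G_S$ are cluster monomials. They have no cluster variable in common, and neither contains $x_0$. Since cluster variables are irreducible, $E_S$ and $G_S$ are coprime in $K$, and neither is divisible by $x_0$.

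We have $z_\emptyset=x_0'$. For $i\notin S$, write $S'=S\cup\{i\}$. The exchange relation at $i$ gives
$$z_Sx_i'=z_{S'}+c,\qquad c=x_0\delta_iG_S/x_i.\tag{6}$$
Both $c$ and $x_0c$ are cluster monomials of the fixed seed. Identity (6) is modelled on the formula for the imaginary basis element of the Kronecker cluster algebra [SZ].

**Proposition 8.** *The element $z_S$ is the class of the simple module $Z_S=L(m_0\prod_{i\in S}m_i)$, and $Z_S$ is prime. For $i\notin S$, the module $Z_S\otimes X_i'$ has length two and $\mathfrak d(Z_S,X_i')\ge2$.*

*Proof.* We prove $z_S=[Z_S]$ by induction on $|S|$, the case $S=\emptyset$ being clear. Assume it for $S$, and let $i\notin S$.

*The pole order.* Let $G$ be the simple module with class $G_S$. It is a composition factor of $X_0\otimes Z_S$, and it has $X_i^{\otimes2}$ as a tensor factor. The module $X_i'$ commutes with $X_0$ but not with $X_i$. So (R1) and (R2) give
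$$\mathfrak d(X_i',Z_S)\ge\mathfrak d(X_i',G)\ge2\,\mathfrak d(X_i',X_i)\ge2.$$
In particular, $Z_S\otimes X_i'$ is not simple.

*Simplicity of $z_{S'}$.* Let $C$ be the simple module with class $c$. By (6),
$$[X_0\otimes Z_S\otimes X_i']=E_{S'}+G_{S'}+x_0c,$$
which is a sum of three simple classes. Since $Z_S\otimes X_i'$ is not simple, $X_0\otimes N$ has length at most two for each of its composition factors $N$.

For one such $N$, the simple module $X_0\otimes C$ is a composition factor of $X_0\otimes N$. It is then the head or the socle, that is, $X_0\nabla N$ or $N\nabla X_0$. Since $X_0\otimes C\cong X_0\nabla C\cong C\nabla X_0$, fact (R4) gives $N\cong C$.

Hence $z_{S'}=z_Sx_i'-c$ is a sum of simple classes. Its product with $x_0$ is $E_{S'}+G_{S'}$, which has length two. If $z_{S'}$ had more than one summand, the product of one of them with $x_0$ would be $E_{S'}$. But $x_0$ does not divide $E_{S'}$. So $z_{S'}$ is a simple class, and $Z_S\otimes X_i'$ has length two.

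*The highest weight.* By (5),
$$\deg(x_0c)=\deg(\delta_ix_0^2G_S/x_i)\le\deg(yG_S/x_i)=\deg G_{S'}\le\deg(x_0z_{S'}).$$
So $\deg z_{S'}=\deg(z_Sx_i')$. The top weight is the only weight of $Z_S\otimes X_i'$ attaining this degree. Therefore $z_{S'}$ is the composition factor containing the top weight space, and $z_{S'}=[Z_{S'}]$. This completes the induction.

*Primality.* The module $X_0\otimes Z_S$ has length two, so $Z_S$ is nontrivial. Suppose $Z_S\cong V\otimes W$. By (R1) and (R2), $X_0$ fails to commute with one of the factors, say $V$.

Then $X_0\otimes V$ has exactly two composition factors, and their products with $W$ have classes $E_S$ and $G_S$. So $[W]$ divides both of these coprime elements. Hence $W$ is trivial. ∎

**Proof of Theorem C.** Let $Z=Z_{\{1,\dots,n\}}$, which is prime by Proposition 8. For each $1\le i\le n$, apply Lemma 5 to $Z_{\{1,\dots,n\}\setminus\{i\}}\otimes X_i'$. This gives $\langle s,m_i\rangle\in T(Z)$.

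The variables $x_1',\dots,x_n'$ lie in one cluster. So distinct monomials in them are classes of distinct simple modules, and these have distinct highest weights. Hence $m_1,\dots,m_n$ are independent in the free abelian group $\mathcal P$. The $n$ sequences $\langle s,m_i\rangle$ are therefore linearly independent, and $e(Z)\ge n$. ∎

## References

[C] V. Chari, *Braid group actions and tensor products*, Int. Math. Res. Not. 2002, 357–382.

[CMY] V. Chari, A. Moura, C. Young, *Prime representations from a homological perspective*, Math. Z. 274 (2013), 613–645.

[CP1] V. Chari, A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991), 261–283.

[CP2] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001), 191–223.

[D] I. Damiani, *La R-matrice pour les algèbres quantiques de type affine non tordu*, Ann. Sci. École Norm. Sup. 31 (1998), 493–523.

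[FM] E. Frenkel, E. Mukhin, *Combinatorics of q-characters of finite-dimensional representations of quantum affine algebras*, Comm. Math. Phys. 216 (2001), 23–57.

[FR] E. Frenkel, N. Reshetikhin, *The q-characters of representations of quantum affine algebras and deformations of W-algebras*, Contemp. Math. 248 (1999), 163–205.

[GLS] C. Geiss, B. Leclerc, J. Schröer, *Factorial cluster algebras*, Doc. Math. 18 (2013).

[GTL] S. Gautam, V. Toledano Laredo, *Yangians, quantum loop algebras and abelian difference equations*, J. Amer. Math. Soc. 29 (2016).

[HL] D. Hernandez, B. Leclerc, *A cluster algebra approach to q-characters of Kirillov–Reshetikhin modules*, J. Eur. Math. Soc. 18 (2016).

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015).

[KKOP1] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras*, Compos. Math. 156 (2020).

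[KKOP2] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras II*, Invent. Math. 236 (2024).

[KKOP3] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Laurent family of simple modules over quiver Hecke algebras*, Compos. Math. 160 (2024).

[L] M. Lunde, *Self-Extensions and Prime Factorizations of Quantum Affine Algebras*, Ph.D. thesis, University of California, Riverside.

[S] H. Sakamoto, *Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras*, arXiv:2611.34918.

[SZ] P. Sherman, A. Zelevinsky, *Positivity and canonical bases in rank 2 cluster algebras of finite and affine types*, Mosc. Math. J. 4 (2004).
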